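\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{\emph{PhaseCode} without Density Evolution:\\ A Short Proof based on Order Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a $K$-sparse signal $\vect{x}\in\mathbb{C}^n$ from the magnitudes of $m$ linear measurements. The main theorem on PhaseCode, due to Pedarsani, Yin, Lee and Ramchandran, states that all but an arbitrarily small fraction of the non-zero components can be found in time $\Theta(K)$ with $m=\Theta(K)$, and with $m=4K(1+\epsilon)$ if the support is uniformly random. We give a short proof. We reveal the code graph during decoding by lowering two levels, one on each side of the graph. The product of the levels has exactly the law of a sequence of uniform order statistics, and a count of edges then shows that the decoder cannot stop early. No giant-component theorem, density evolution or tree approximation is needed. The proof gives all the tabulated operating points, including a fraction $1-10^{-7}$ from $14K$ measurements. It also removes the assumption on the support and lowers the failure probability from $\mathcal{O}(1/K)$ to $e^{-\Omega(K)}$. We keep the original graph ensembles and coloring rule, and adjust two details of the scheme where the original argument has gaps: the modulation matrix receives an arbitrarily small random perturbation, and the decoder restarts from singletons instead of merging them.
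\end{abstract}

\section{Introduction}

\subsection{Phase Retrieval Problem}
Many detectors, for instance in optics and crystallography, record the magnitude of a field and lose its phase. In compressive phase retrieval one designs a matrix $\vect{A}$ with few rows, so that a sparse vector $\vect{x}$ can be computed quickly from $|\vect{A}\vect{x}|$.

PhaseCode \cite{PYLR} solves this problem with a sparse bipartite graph. Each component of $\vect{x}$ is joined to a few bins, and each bin carries four measurements. A bin that contains some known components and exactly one unknown component reveals the unknown one. The task of the analysis is to show that this step can be started, and then repeated until almost nothing is left.

The analysis in \cite{PYLR} starts the process with the giant component of an auxiliary Erd\H{o}s--R\'enyi graph, and follows it by density evolution on a tree. It then returns to the actual graph by bounding the probability of short cycles and applying a martingale argument with truncated degrees. To reach $4K(1+\epsilon)$ measurements, it adds a second measurement stage that needs a random support.

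\subsection{Main Contributions}
\begin{itemize}
\item[(i)] We replace these steps by one counting argument, which treats the start and the growth of the process together and covers both the regular and the irregular ensemble. It rests on an exact identity in law (Lemma~\ref{lem:product}). The only outside results used are two textbook inequalities for independent random variables.
\item[(ii)] The conclusions are stronger than those of \cite{PYLR}. The failure probability is exponentially small, and $4K(1+\epsilon)$ measurements suffice for every support, with no second stage.
\end{itemize}

The code matrices, the numbers of measurements and the coloring rule are those of \cite{PYLR}. Two details differ, and our theorems concern the scheme with these two changes. First, we perturb the modulation matrix by an arbitrarily small random amount, because the unperturbed measurements of a bin are ambiguous for some signals. Second, our decoder grows each color in turn and keeps the largest, instead of first merging colors through doubletons. At the tabulated point $m=13.92K$, that merging step does not produce the giant component on which the original analysis relies. Appendix~\ref{app:changes} justifies both statements. We do not treat the Fourier-friendly and noisy extensions in \cite{PYLR}.

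\subsection{Related Work}
Trigonometric measurements of this kind come from the SUPER algorithm of Cai \emph{et al.} \cite{SUPER}, which recovers the whole signal from $\mathcal{O}(K)$ measurements in time $\mathcal{O}(K\log K)$. The four-row design and its guess-and-check decoding are from \cite{PYLR}, and a decoder that keeps several colors appears in the conference version \cite{PLR14}. Pedarsani \emph{et al.} \cite{PLR15} introduced irregular PhaseCode, using the harmonic distribution of Luby \emph{et al.} \cite{Luby}, and also gave a two-layer scheme with about $6K$ measurements. Li and Nakos \cite{LN} obtained the guarantee of SUPER more simply, by hashing and Prony's method. Their result gives neither linear time nor the constant $4$.

Our method comes from random graph theory. Matching a half-edge to the highest remaining one is the cut-off line algorithm of Kim \cite{Kim}. The closest work in technique is that of Janson and Luczak, who used independent lifetimes of half-edges to analyze the $k$-core \cite{JL07} and, with restarts, the giant component \cite{JL09}. Lemma~\ref{lem:product} is a bipartite counterpart of their observation that the number of unmatched half-edges follows a pure death process. A difficulty specific to PhaseCode is that a failed attempt spoils the bins it has touched. We overcome it by noting that a doubleton is never wasted in this way.

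\subsection{Paper Organization}
Section~\ref{sec:form} formulates the problem, and Section~\ref{sec:idea} explains the idea of the proof. Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:main} states and proves the theorems, and Section~\ref{sec:con} concludes. Three supporting proofs are given in the appendices.

\section{Problem Formulation and Overview of the Main Result}\label{sec:form}
Fix $\vect{x}\in\mathbb{C}^n$ with exactly $K$ non-zero components. We draw a random $\vect{A}\in\mathbb{C}^{m\times n}$ and observe $\vect{y}=|\vect{A}\vect{x}|$. The decoder \emph{recovers} a set of non-zero components if it outputs their locations and their exact values, up to one common phase. Its estimate $\hat{\vect{x}}$ is zero elsewhere.

As in \cite{PYLR}, exact arithmetic and elementary functions have unit cost, the non-zero entries of a column of $\vect{A}$ can be looked up directly, and storing $\vect{A}$ is not charged to the decoder. Asymptotic notation refers to $K\to\infty$. The implied constants depend on the design parameters and on $p$, but not on $n$ or $\vect{x}$.

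\begin{theorem}[Informal]
Let $p,\epsilon>0$. For every $K$-sparse $\vect{x}$, with high probability, PhaseCode recovers a random fraction at least $1-p$ of the non-zero components in time and memory $\Theta(K)$, using
\begin{itemize}
\item[(i)] at most $c(p)K$ measurements with a left-regular graph, for an explicit constant $c(p)$; or
\item[(ii)] at most $4K(1+\epsilon)$ measurements with an irregular graph.
\end{itemize}
If the non-zero magnitudes lie between $\Theta(1)$ and $\Theta(K^\gamma)$ with $\gamma<1$, the $\ell_1$ error is at most $p\|\vect{x}\|_1$ with high probability.
\end{theorem}

The precise statements are Theorems~\ref{thm:reg} and~\ref{thm:irr} and Corollary~\ref{cor:l1}.

\section{Main Idea of the Proof}\label{sec:idea}
Cut every edge of the graph into a left stub and a right stub, and give each stub a random height in $(0,1)$. Whenever the decoder follows an edge, let the other end be the highest unmatched stub on the opposite side. This generates the correct random graph, and it pushes down a level $q$ on the left and a level $r$ on the right.

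When the decoder stalls, we count the unmatched edges in three ways. Their fraction is about $qr$, whatever the decoder has done. On the left, they belong to the nodes that lie entirely below $q$. On the right, they lie below $r$ and avoid the bins that the decoder could still use. The last two counts are controlled by the independent heights and bin choices, so they are easy to estimate. The three counts are compatible only if $q$ is close to $1$ or small. Hence a single color must carry $q$ across the whole gap, and this color contains almost all the nodes.

\section{PhaseCode Algorithm}\label{sec:alg}
The measurement matrix is the row tensor product $\vect{A}=\vect{T}\otimes\vect{H}$ of a modulation matrix $\vect{T}\in\mathbb{C}^{4\times n}$ and a code matrix $\vect{H}\in\{0,1\}^{M\times n}$. This means that $m=4M$, and that \emph{bin} $i$ carries the four measurements $|\vect{T}\vect{z}|$, where $z_j=H_{ij}x_j$. We work with the bipartite graph whose $K$ left \emph{nodes} are the non-zero components of $\vect{x}$, and in which node $j$ is joined to bin $i$ if $H_{ij}=1$. A bin of degree one is a \emph{singleton}, and a bin of degree two is a \emph{doubleton}. A color marks a set of nodes whose values are known up to a common phase.

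\medskip\noindent\textbf{PhaseCode Algorithm (with restarts).}
Go through the singletons in the order of their indices. Whenever the node of a singleton is still uncolored, do the following.
\begin{enumerate}
\item Give this node a new color, which becomes the current color.
\item Call a bin \emph{ready} if it has degree at least two, exactly one of its neighbors is uncolored, and all the others have the current color. While some bin is ready, give its uncolored neighbor the current color.
\end{enumerate}
Finally, output the largest color class, taking the earliest in case of a tie.
\medskip

A ready bin stays ready until its last neighbor is colored. The color classes therefore do not depend on the order in which ready bins are used.

\subsection{Measurement Design}\label{sec:meas}
Let $\omega=\pi/(2n)$. Let $s$ and $w$ be complex random variables that have densities in the plane and are independent of each other and of $\vect{H}$. Column $\ell$ of $\vect{T}$ is
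\begin{equation}\label{eq:T}
\bigl(s^\ell e^{\bi\omega\ell},\; s^\ell e^{-\bi\omega\ell},\; 2s^\ell\cos(\omega\ell),\; w^\ell\bigr)^{\rm T}.
\end{equation}
The matrix of \cite{PYLR} has $s=1$ and $w$ uniform on the unit circle. Our $s$ and $w$ may be taken as close to these as one likes. We write $\vect{z}_C$ for the vector that equals $\vect{z}$ on $C$ and is zero elsewhere.

\begin{lemma}\label{lem:test}
Fix $\vect{z}\in\mathbb{C}^n$ with support $S$, and fix $C\subseteq S$, where $C=\emptyset$ or $|S|\ge2$. There is a constant-time test that reads $|\vect{T}\vect{z}|$, $\vect{T}\vect{z}_C$ and whether $C$ is empty, and almost surely behaves as follows. If $|S\setminus C|\ne1$, it reports failure. If $S\setminus C=\{\ell\}$, it returns $\ell$, together with $|z_\ell|$ if $C=\emptyset$ and $z_\ell$ otherwise.
\end{lemma}
The proof is in Appendix~\ref{app:test}.

\subsection{Implementation}\label{sec:impl}
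Suppose that each column of $\vect{H}$ has at most $D$ ones. The decoder first finds the singletons by testing every bin with $C=\emptyset$. A color that starts at node $k$ assigns it the value $|x_k|$, and so works with the signal $(|x_k|/x_k)\vect{x}$, which has the same measurements as $\vect{x}$. Given $\vect{x}$ and $\vect{H}$, only finitely many pairs $(\vect{z},C)$ can arise. Hence almost surely every test is correct, and the output class is recovered.

Each bin stores the vector $\vect{T}\vect{z}_C$ for its set $C$ of colored neighbors, the first color that reached it, and whether a second color has reached it. When a node is colored, its bins are updated and put in a queue. A bin leaving the queue is tested unless it is a singleton or has seen two colors. The current color ends when the queue is empty. There are at most $M+DK$ tests, so time and memory are $\Theta(K)$ when $M=\Theta(K)$ and $D$ is constant.

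\section{Main Result}\label{sec:main}

\subsection{Bipartite Graph Construction}
Let $M=\lfloor cK\rfloor$ for a constant $c$. Each column of $\vect{H}$ independently picks a degree $i\in\{2,\dots,D\}$ with probability $\Lambda_i$, and then a uniformly random set of $i$ bins. Put
\[
\Lambda(q)=\sum_i\Lambda_iq^i,\qquad \bar d=\Lambda'(1),\qquad \lambda(q)=\Lambda'(q)/\bar d,\qquad \eta=\bar d/c .
\]
Thus $\lambda$ is the left edge degree polynomial, and $\eta$ is the limiting mean degree of a bin. The two ensembles of \cite{PYLR} are the following.
\begin{itemize}
\item[(i)] \emph{Regular:} $\Lambda(q)=q^d$ and $\lambda(q)=q^{d-1}$.
\item[(ii)] \emph{Irregular:} $\lambda(q)=h^{-1}\sum_{j=1}^{D-1}q^j/j$, where $h=\sum_{j=1}^{D-1}1/j$. Here $\bar d=1/\int_0^1\lambda=hD/(D-1)$.
\end{itemize}
Permuting the nodes preserves the law of the graph and commutes with the coloring. So, given its size, the recovered set is a uniformly random subset of the support. This is what ``random fraction'' means below.

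\begin{theorem}\label{thm:reg}
Let $p\in(0,1)$, take any $d\ge5$ with $7^{-d}<p$, and let $c=d/2$. Alternatively, take $(d,c,p)$ from a row of Table~\ref{tab:1}. Let $\vect{H}$ be regular and let $\vect{T}$ be as in \eqref{eq:T}. For every $K$-sparse $\vect{x}$, with probability $1-e^{-\Omega(K)}$, the algorithm recovers a random fraction at least $1-p$ of the non-zero components from $m\le4cK$ measurements, in time and memory $\Theta(K)$. In particular, $14K$ measurements suffice for $p=10^{-7}$.
\end{theorem}

\begin{theorem}\label{thm:irr}
Let $p\in(0,1)$ and $\epsilon>0$. Let $\vect{H}$ be irregular, with $c=1+\epsilon$ and $D=D(p,\epsilon)$ a large enough constant. Then the same conclusion holds for every $K$-sparse $\vect{x}$, with $m\le4K(1+\epsilon)$.
\end{theorem}

\begin{corollary}\label{cor:l1}
In either theorem, $\min_\phi\|e^{\bi\phi}\hat{\vect{x}}-\vect{x}\|_1\le p\|\vect{x}\|_1$ with probability $1-\exp(-\Omega(\|\vect{x}\|_1/\|\vect{x}\|_\infty))$. If the non-zero magnitudes lie between $\Theta(1)$ and $\Theta(K^\gamma)$ with $\gamma<1$, this probability is $1-\exp(-\Omega(K^{1-\gamma}))$.
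\end{corollary}
The corollary is proved in Appendix~\ref{app:l1}.

\begin{table}[t]
\centering
\caption{The six operating points of \cite{PYLR} and the point $m=14K$. The right half verifies \eqref{eq:reg}, with $\eta=d/c$.}
\label{tab:1}
\begin{tabular}{cccc|cccc}
$d$&$c$&$4c$&$p$&$q_0$&$(d-1)\eta e^{-\eta}\ge$&$e^{-\eta}+\eta q_0^{d-1}\le$&$q_0^d\le$\\ \hline
5&3.11&12.44&$1.1\times10^{-3}$&0.21&1.28&0.204&$4.1\times10^{-4}$\\
6&3.18&12.72&$8\times10^{-5}$&0.16&1.42&0.152&$1.7\times10^{-5}$\\
7&3.32&13.28&$3.2\times10^{-6}$&0.13&1.53&0.122&$6.3\times10^{-7}$\\
8&3.48&13.92&$10^{-7}$&0.11&1.61&0.101&$2.2\times10^{-8}$\\
8&3.50&14.00&$10^{-7}$&0.11&1.62&0.102&$2.2\times10^{-8}$\\
9&3.66&14.64&$2.9\times10^{-9}$&0.09&1.68&0.086&$3.9\times10^{-10}$\\
10&3.85&15.40&$7\times10^{-11}$&0.08&1.74&0.075&$1.1\times10^{-11}$
\end{tabular}
\end{table}

\subsection{Analysis of the Coloring Process}
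By Section~\ref{sec:impl}, it remains only to show that some color class is large. Define
\[
F(q)=e^{-\eta\lambda(q)}-e^{-\eta}-(1-q).
\]
Both theorems will follow from the next lemma, which we prove in three steps.

\begin{lemma}\label{lem:main}
Let $0<q_0<1$ and $p>\Lambda(q_0)$. Suppose that $F>0$ on $[q_0,1)$ and $F'(1)<0$. Then, with probability $1-e^{-\Omega(K)}$, some color class has at least $(1-p)K$ nodes.
\end{lemma}

\emph{Step 1: Revealing the graph.}
Let each node independently draw its degree $i$, take $i$ \emph{left stubs}, and throw $i$ \emph{right stubs} into independent uniform bins. Let $E\ge2K$ be the number of stubs on each side. Join the two sides by a uniformly random perfect matching. Given the degrees, the left stubs then lead to independent uniform bins. With probability at least $(1-D^2/M)^K=\Omega(1)$ no node meets a bin twice, and conditioned on this the graph has the law of our ensemble with those degrees. It therefore suffices to bound the failure probability in the stub model.

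Give all stubs independent uniform \emph{heights} in $(0,1)$. We build the matching while we color. To \emph{use} a right stub means the following: match it to the highest unmatched left stub, give the owner of that stub the current color, and match each other stub of the owner, in a fixed order, to the highest unmatched right stub.

A new color begins by using the stub of the first singleton that is still unmatched. It then uses the unmatched stub of the first ready bin, for as long as there is one. In terms of stubs, a bin is ready if it has exactly one unmatched stub and at least one matched stub, and all its matched stubs were matched during the current color. When no unmatched singleton remains, we match the remaining left stubs in a fixed order, each to the highest unmatched right stub. If no node meets a bin twice, this is a run of the algorithm on the resulting graph.

At any time, let $U$ be the number of unmatched stubs on each side. Let $q$ be the height of the last left stub that was chosen as the highest, and let $r$ be the same on the right. Initially $q=r=1$. All unmatched left stubs lie below $q$, and all unmatched right stubs lie below $r$.

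\begin{lemma}\label{lem:product}
Given the degrees and the bins of the right stubs, this procedure produces a uniformly random matching. For every $\tau>0$, with probability at least $1-2e^{-4K\tau^2}$, we have $|U/E-qr|\le\tau$ at all times.
\end{lemma}

\begin{proof}
Condition on the degrees and bins. The \emph{history} consists of the pairs matched so far and the successive values of $q$ and $r$. We claim that, given the history, the unmatched stubs have independent heights, uniform on $(0,q)$ on the left and on $(0,r)$ on the right. This holds initially.

Each match starts from a stub that is determined by the earlier pairs, so removing this stub does not affect the law of the other heights. Say it is a right stub; the other case is symmetric. The highest of the $U$ unmatched left stubs is a uniformly random one. Its height is $q\theta_U$, where $\theta_U$ is distributed as the maximum of $U$ independent uniform points of $(0,1)$. Given this stub and its height, the other left heights are independent and uniform below it. This proves the claim by induction. Since every partner is chosen uniformly, the matching is uniform.

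\emph{Whichever side a match starts from, it multiplies $qr$ by a factor with the law of $\theta_U$.} So the successive values of $qr$ are distributed as $\theta_E,\ \theta_E\theta_{E-1},\ \dots$, with independent factors. By the same recursion, this is the law of $E$ independent uniform points of $(0,1)$, listed in decreasing order. When $U<E$ stubs remain on each side, $qr$ is the point with exactly $U$ points below it. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} states that, except with probability at most $2e^{-2E\tau^2}$, the fraction of the points below $t$ is within $\tau$ of $t$ for all $t$. The lemma follows.
\end{proof}

\emph{Step 2: Counting the unmatched stubs.}
Call a right stub \emph{lone at level $t$} if its bin has degree at least two and it is the only stub of that bin below $t$. The following counts do not involve the matching.

\begin{lemma}\label{lem:counts}
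Fix $\tau>0$. With probability $1-e^{-\Omega(K)}$, each of the following approximations has error at most $\tau$, for all $t\in[0,1]$.
\begin{center}
\begin{tabular}{ll}
$V(t)$, the number of nodes with all left stubs below $t$: & $V(t)/K\approx\Lambda(t)$;\\
$L(t)$, the number of left stubs of these nodes: & $L(t)/E\approx t\lambda(t)$;\\
$N(t)$, the number of right stubs below $t$, omitting lone ones: & $N(t)/E\approx t(1-e^{-\eta t}+e^{-\eta})$;\\
$N_2(t)$, the same, omitting only lone stubs of doubletons: & $N_2(t)/E\approx t(1-\eta e^{-\eta}(1-t))$;\\
$Z$, the number of singletons: & $Z/E\approx e^{-\eta}$.
\end{tabular}
\end{center}
\end{lemma}
This is a routine law of large numbers, proved in Appendix~\ref{app:counts}. From now on we assume the estimates of Lemmas~\ref{lem:product} and~\ref{lem:counts}, for a small $\tau$ chosen below. The rest of the argument is deterministic.

Consider the moment at which a color ends, and let $W$ be the number of matches made before this color began. A colored node has a stub that was chosen as the highest, and this stub is not below $q$. An uncolored node has all its stubs unmatched, hence below $q$. So exactly $V(q)$ nodes are uncolored, and
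\begin{equation}\label{eq:left}
U=L(q).
\end{equation}

Next, suppose that an unmatched right stub is lone at level $r$. All other stubs of its bin are matched, but the bin is not ready. So one of them was matched during an earlier color, and there are at most $W$ such bins. None of these bins is a doubleton, since a doubleton would still have been ready when that earlier color ended. Therefore
\begin{equation}\label{eq:right}
U\le N(r)+W\qquad\text{and}\qquad U\le N_2(r).
\end{equation}

Suppose that $q\ge q_0$. By \eqref{eq:left}, both $q\lambda(q)$ and $qr$ are within $\tau$ of $U/E$, so $|r-\lambda(q)|\le2\tau/q_0$. Divide \eqref{eq:right} by $E$, apply Lemma~\ref{lem:counts}, and replace $U/E$ by $q\lambda(q)$ and $r$ by $\lambda(q)$. The limiting functions are Lipschitz, so we obtain
\begin{align}
\lambda(q)F(q)&\le C_0\tau+W/E,\label{eq:stall}\\
\lambda(q)F_2(q)&\le C_0\tau,\label{eq:stall2}
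\end{align}
where $F_2(q)=\eta e^{-\eta}(1-\lambda(q))-(1-q)$, and $C_0$ depends only on $\eta$ and $q_0$.

\medskip
\emph{Step 3: One color crosses the gap.}
Since $F_2(1)=0$ and $F_2'(1)=F'(1)<0$, there is $q_1\in(q_0,1)$ with $F_2>0$ on $[q_1,1)$. Choose $\delta\in(0,1-q_1)$, and then $\tau>0$, so small that
\begin{equation}\label{eq:choice}
D\delta+(C_0+2)\tau<\min\Bigl\{e^{-\eta},\ \min_{[q_0,q_1]}\lambda F,\ p-\Lambda(q_0)\Bigr\},
\qquad C_0\tau<\min_{[q_1,1-\delta]}\lambda F_2 .
\end{equation}

Suppose that $q>1-\delta$ at the start of the process or at the end of a color. Both $\Lambda(q)$ and $q\lambda(q)$ are then at least $q^D\ge1-D\delta$. So at most $(D\delta+\tau)K$ nodes are colored, and at most $(D\delta+\tau)E<Z$ matches have been made. Some singleton is thus unmatched, and another color begins.

It follows that some color begins with $q>1-\delta$ and ends with $q\le1-\delta$. For this color, $W/E\le D\delta+\tau$. By \eqref{eq:choice}, inequality \eqref{eq:stall2} prevents it from ending with $q\in[q_1,1-\delta]$, and inequality \eqref{eq:stall} prevents it from ending with $q\in[q_0,q_1]$. So it ends with $q<q_0$, when at most $(\Lambda(q_0)+\tau)K$ nodes are uncolored. It therefore contains at least
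\[
(1-D\delta-\Lambda(q_0)-2\tau)K\ge(1-p)K
\]
nodes. This proves Lemma~\ref{lem:main}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:reg}}
We claim that Lemma~\ref{lem:main} applies whenever $q_0<1$ and
\begin{equation}\label{eq:reg}
(d-1)\eta e^{-\eta}>1,\qquad e^{-\eta}+\eta q_0^{d-1}<q_0,\qquad q_0^d<p .
\end{equation}
The first condition says that $F'(1)<0$. The second gives $F(q_0)>0$, because $e^{-t}\ge1-t$. The sign of $F''(q)$ is that of $\eta(d-1)q^{d-1}-(d-2)$, so $F$ is concave on $[0,q_*]$ and convex on $[q_*,1]$ for some $q_*\le1$. On $[q_*,1)$ the function $F$ lies above its tangent at $1$, and so is positive. If $q_0<q_*$, it is positive on $[q_0,q_*)$ by concavity, since $F(q_0)>0$ and $F(q_*)\ge0$. This proves the claim.

For $c=d/2$ we have $\eta=2$. Then \eqref{eq:reg} holds with $q_0=1/7$, since $8e^{-2}>1$ and $e^{-2}+2\cdot7^{-4}<1/7$. Table~\ref{tab:1} verifies \eqref{eq:reg} in the remaining cases.\hfill$\square$

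\subsection{Proof of Theorem~\ref{thm:irr}}
Take $q_0=p$, so that $\Lambda(q_0)\le p^2<p$. Put $J=D-1$ and $\kappa=\eta/h=(1+1/J)/(1+\epsilon)$. As $J\to\infty$, $\kappa$ tends to a limit in $(0,1)$. From $\ln J\le h\le1+\ln J$ we get $(eJ)^{-\kappa}\le e^{-\eta}\le J^{-\kappa}$. Let $J$ be large.

For $1-2/J\le q\le1$,
\[
F'(q)=1-\kappa e^{-\eta\lambda(q)}\sum_{j=0}^{J-1}q^j\le1-\kappa(eJ)^{-\kappa}J(1-2/J)^J<0 .
\]
So $F'(1)<0$, and $F>F(1)=0$ on $[1-2/J,1)$.

For $q_0\le q\le1-2/J$, the bound $\eta\lambda(q)\le-\kappa\ln(1-q)$ gives
\[
F(q)\ge(1-q)^\kappa-(1-q)-J^{-\kappa}.
\]
The right side is concave in $q$. At $q_0$ it has a positive limit as $J\to\infty$, and at $1-2/J$ it equals $(2^\kappa-1)J^{-\kappa}-2/J>0$. It is therefore positive on the whole interval, and Lemma~\ref{lem:main} applies.\hfill$\square$

\section{Conclusion}\label{sec:con}
The noiseless guarantees of PhaseCode follow from comparing three counts of the unmatched edges at the moment a color stops growing. Doubletons alone carry the decoder away from its starting point, so no separate seed is needed. As a result, $4K(1+\epsilon)$ measurements and linear time suffice to recover almost all components of any fixed $K$-sparse signal, with exponentially small failure probability.

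\appendices

\section{Proof of Lemma~\ref{lem:test}}\label{app:test}
We use the following fact twice. A polynomial in $\zeta$ and $\bar\zeta$ with a non-zero coefficient is a non-zero polynomial in $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, so it vanishes only on a set of area zero.

Write $(y_1,\dots,y_4)=|\vect{T}\vect{z}|$. The test computes at most four guesses $(\ell,\xi)$ from the first three rows, and checks them with the fourth. A guess is dropped if its computation is undefined, if $\ell\notin\{1,\dots,n\}$, or if $\xi=0$.

\emph{Guess.} If $C=\emptyset$, the only guess is $\ell=\omega^{-1}\arccos(y_3/(2y_1))$ and $\xi=y_1/|s|^\ell$. It is correct when $|S|=1$.

Now let $C\ne\emptyset$. Let $(u,v)$ and $(a,b)$ be the first two entries of $\vect{T}\vect{z}$ and $\vect{T}\vect{z}_C$. The lengths $|u|=y_1$, $|v|=y_2$ and $|u+v|=y_3$ determine a triangle up to rotation and reflection. So $(u,v)=\zeta\,(y_1,v')$, where $|\zeta|=1$ and $v'$ is one of two conjugate numbers given by the law of cosines (take $v'=y_2$ if $y_1y_2=0$). If $S\setminus C=\{\ell\}$, then
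\begin{equation}\label{eq:one}
u-a=z_\ell s^\ell e^{\bi\omega\ell},\qquad v-b=z_\ell s^\ell e^{-\bi\omega\ell}.
\end{equation}
In particular $|u-a|=|v-b|$, that is,
\[
2\operatorname{Re}\bigl(\zeta\,(y_1\bar a-v'\bar b)\bigr)=y_1^2-y_2^2+|a|^2-|b|^2 .
\]
For each $v'$ with $y_1\bar a-v'\bar b\ne0$, this is the equation of a line, which meets the unit circle in at most two points $\zeta$. Each point gives a pair $(u,v)$, and then a guess through $e^{2\bi\omega\ell}=(u-a)/(v-b)$ and $\xi=(u-a)s^{-\ell}e^{-\bi\omega\ell}$. The index is unique because $0<2\omega\ell\le\pi$.

By \eqref{eq:one}, the true pair $(\ell,z_\ell)$ is among these guesses unless
\[
u\bar a-v\bar b=2\bi\sum_{j\in S}\sum_{k\in C}z_j\bar z_k\sin(\omega(j-k))\,s^j\bar s^k
\]
vanishes. The terms with $j=\ell$ have non-zero coefficients, so this has probability zero.

\emph{Check.} Let $\vect{z}'=\vect{z}_C+\xi\vect{e}_\ell$, where $\vect{e}_\ell$ is the $\ell$th unit vector. Accept the guess if the fourth entry of $\vect{T}\vect{z}'$ has modulus $y_4$, that is, if
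\[
\sum_{j,k}\bigl(z'_j\bar z'_k-z_j\bar z_k\bigr)w^j\bar w^k=0 .
\]
Report failure if no guess is accepted. A true guess is always accepted. The guesses do not depend on $w$, so almost surely an accepted guess makes every coefficient vanish. Then $\vect{z}'=\alpha\vect{z}$ with $|\alpha|=1$. If $C=\emptyset$, this gives $S=\{\ell\}$ and $\xi=|z_\ell|$. Otherwise $S$ contains some $k\ne\ell$, and comparing the $k$th entries gives $k\in C$ and $\alpha=1$. Hence $S\setminus C=\{\ell\}$ and $\xi=z_\ell$.\hfill$\square$

\section{Proof of Corollary~\ref{cor:l1}}\label{app:l1}
Choose $p'$ with $\Lambda(q_0)<p'<p$. By Lemma~\ref{lem:main}, the set $X$ of missed nodes has size at most $p'K$ with probability $1-e^{-\Omega(K)}$. Condition on such a size. Since $X$ is uniform, it contains any given set $I$ with probability at most $(p')^{|I|}$.

Put $\beta=p/p'$, $a_j=|x_j|/\|\vect{x}\|_\infty$ and $\sigma=\sum_ja_j\le K$. Convexity gives $\beta^{a_j}\le1+(\beta-1)a_j$. Expanding the product over $X$, we get
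\[
\mathbb{E}\prod_{j\in X}\beta^{a_j}\le\prod_j\bigl(1+p'(\beta-1)a_j\bigr)\le e^{p'(\beta-1)\sigma}.
\]
By Markov's inequality, $\sum_{j\in X}a_j>p\sigma$ has probability at most $e^{-p'(\beta\ln\beta-\beta+1)\sigma}=e^{-\Omega(\sigma)}$. After the global phase is aligned, the $\ell_1$ error equals $\sum_{j\in X}|x_j|$, and the corollary follows.\hfill$\square$

\section{Proof of Lemma~\ref{lem:counts}}\label{app:counts}
The means of $E$, $V(t)$ and $L(t)$ are exactly $K\bar d$, $K\Lambda(t)$ and $K\bar d\,t\lambda(t)$. Now fix a right stub. Given the degrees, each other right stub independently lands in the same bin below $t$ with probability $t/M$, and above $t$ with probability $(1-t)/M$. Since $E/M\to\eta$ in probability, the numbers of these two kinds of stubs converge to independent Poisson variables with means $\eta t$ and $\eta(1-t)$. In the limit, the fixed stub is therefore lone with probability $t(e^{-\eta t}-e^{-\eta})$, lone in a doubleton with probability $t\eta(1-t)e^{-\eta}$, and in a singleton with probability $e^{-\eta}$. So the means of $N(t)$, $N_2(t)$ and $Z$ are $K\bar d$ times the stated functions, up to $o(K)$.

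Each count, and also $E$, is a function of the $K$ independent choices made by the nodes, where a choice consists of a degree and the bins and heights of the stubs that the node creates. Adding or deleting one right stub changes a count by at most $2$, so replacing one choice changes it by at most $4D$. The bounded differences inequality \cite{McD} states that a function of $K$ independent variables, each of which can change it by at most $b$, deviates from its mean by $\tau' K$ or more with probability at most $2e^{-2K\tau'^2/b^2}$. This gives the estimates at any fixed finite set of values of $t$, with any fixed accuracy. Finally, $V$, $L$, $N$ and $N_2$ are non-decreasing in $t$ and their limits are continuous. The estimates on a fine enough grid thus imply them for all $t$.\hfill$\square$

\section{Reasons for the Two Changes}\label{app:changes}
Nothing in this appendix is used in the proofs.

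\emph{The modulation matrix.} Take $s=1$ and $|w|=1$, as in \cite{PYLR}. Let $C=\{j\}$, and consider the two bin contents
\[
\vect{z}^\pm=e^{\bi\omega j}\vect{e}_j-e^{\bi\omega(j\pm k)}\vect{e}_{j\pm k}.
\]
Rows $1$, $2$ and $4$ of $\vect{T}$ have the form $(e^{\bi\phi\ell})_\ell$. Such a row gives the measurement $|1-e^{\pm\bi(\phi+\omega)k}|$, which does not depend on the sign. Row $2$ gives zero, so row $3$ gives the same value as row $1$. The four measurements and the known component thus cannot distinguish the location $j+k$ from $j-k$. Lemma~\ref{lem:test} is therefore false for the unperturbed matrix.

\emph{The start of the decoder.} In \cite{PYLR}, a doubleton is called strong if both of its nodes also lie in singletons. The analysis starts from a cluster of linear size joined by strong doubletons, and Lemma~5 there asserts that one exists for $d=8$ and $c=3.48$. However, an interior node of a path of strong doubletons spends two edges on the path, so its singleton must be among the other $d-2$. For fixed $k$, the expected number of such paths of length $k$ from a given node is thus at most $d\eta e^{-\eta}\mu^{k-1}+o(1)$, where
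\[
\mu=(d-1)\eta e^{-\eta}\bigl(1-(1-e^{-\eta})^{d-2}\bigr).
\]
At this operating point $\mu\approx0.76<1$. Every node in a cluster of more than $d^{k}$ nodes starts such a path, so with high probability there is no cluster of linear size. This does not show that the original decoder fails, since a small cluster may still grow. Restarting avoids the question: it needs only $(d-1)\eta e^{-\eta}>1$.

\end{document}
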